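# Which Steiner triple systems can be nested?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Steiner triple systems of large order admit a nesting. For all sufficiently large $v$, an STS$(v)$ can be nested if and only if $v\equiv1\pmod 6$, with one family of exceptions: the systems of order $v\equiv 19\pmod{24}$ that have a subsystem of order $(v-1)/2$. No symmetry or pseudorandomness is assumed. Together with a theorem of Ming, Feng and Zhang, this decides nestability for every large Steiner 2-design of any fixed block size.

## 1. Introduction

A *nesting* of a $(v,k,\lambda)$-BIBD $(X,\mathcal B)$ assigns to each block $B$ a point $\phi(B)\notin B$ so that the pairs $\{\phi(B),b\}$, for $b\in B\in\mathcal B$, are all distinct. Equivalently, the blocks $B\cup\{\phi(B)\}$ form a partial $(v,k+1,\lambda+1)$-BIBD. A design has a nesting exactly when its Levi graph has a harmonious colouring with $v$ colours. Such designs are also called *Banff designs* [4, 12].

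A nesting requires $k\ge2\lambda+1$. When $k=2\lambda+1$ it is *perfect*, meaning that every pair is used, and then $v\equiv1\pmod{2k}$ [3]. The best previous general results are as follows.

- Following Colbourn and Colbourn [5], Stinson [16] proved that *some* STS$(v)$ can be nested for each $v\equiv1\pmod6$.
- Buratti, Kreher and Stinson [3] proved that *some* $(v,4,1)$-BIBD can be nested for each admissible $v\ge13$.
- Ming, Feng and Zhang [12] proved that, for fixed $k\ge2\lambda+2$, *every* sufficiently large $(v,k,\lambda)$-BIBD can be nested. Their proof uses the fact that a positive proportion of the pairs stay unused. For $k=2\lambda+1$ they proved that *some* nested design exists for each large $v\equiv1\pmod{2k}$.

These results leave open which designs can be nested in the perfect case. For Steiner triple systems, and cycle systems more generally, this is an old question; see [11]. We answer it for all large Steiner triple systems.

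Call an STS$(v)$ *exceptional* if $v\equiv19\pmod{24}$ and it has a subsystem of order $(v-1)/2$.

**Theorem 1.** *There is $v_0$ such that a Steiner triple system of order $v\ge v_0$ can be nested if and only if $v\equiv1\pmod6$ and the system is not exceptional.*

In particular, every large STS$(v)$ with $v\equiv1,7,13\pmod{24}$ can be nested. Necessity is elementary and holds for all $v$, although we are not aware of an earlier record of the parity obstruction.

*Proof of necessity.* The condition $v\equiv 1\pmod 6$ was recalled above. Let $Z$ be the complement of a subsystem of order $(v-1)/2$. The blocks joining a point of $Z$ to the points of the subsystem are all the blocks through that point. Hence every block meets $Z$ in $0$ or $2$ points. For each block $B$, an even number of the pairs $\{\phi(B),b\}$ therefore lie in $Z$. So a nesting forces $\binom{(v+1)/2}{2}$ to be even, which fails for $v\equiv19\pmod{24}$. ∎

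The standard doubling construction gives exceptional systems for every $v\equiv19\pmod{24}$. There are $284457$ of order 19 [17].

Combining Theorem 1 with [12] gives the following.

**Corollary 2.** *Fix $k\ge3$. For large $v$, a $(v,k,1)$-BIBD fails to be a Banff design if and only if $k=3$ and either $v\equiv3\pmod6$ or the design is exceptional.*

The strong form of Novák's conjecture (see [4]) says that every cyclic STS$(6n+1)$ has a cyclic nesting. We obtain a nesting, though not necessarily a cyclic one.

**Corollary 3.** *Every sufficiently large point-transitive STS$(6n+1)$ can be nested.*

*Proof.* Consider an exceptional system. The sets meeting every block evenly form a binary vector space of dimension $t\ge1$. Each nonempty member has size $(v+1)/2$, as one sees from the blocks through one of its points. A basis gives a map $X\to\mathbb F_2^t$. After we add one extra point with value $0$, every nontrivial character sum vanishes, so all fibres have equal size. Since $v+1\equiv4\pmod8$, we get $t\le2$. The $(v+1)/2^t-1$ points lying in no member form a nonempty proper set preserved by all automorphisms. So the system is not point-transitive. ∎

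**Method and credit.** We attach a finite abelian group $A$ to an arbitrary triple system. The leftover of a suitable partial nesting then has an invariant in $\operatorname{Sym}^2A$, and we construct an absorber for leftovers whose invariant vanishes. The key algebraic fact is that relations in $\operatorname{Sym}^2A$ have short derivations (Lemma 6), without any such bound being needed for $A$. Finally, we show that the invariant can be made to vanish unless the system is exceptional.

The scheme of reserve, absorber, regularity boosting and nibble follows Delcourt and Postle [7] and Keevash [10]; boosting comes from [8]. Using expanders to find algebraic structure is an idea of Montgomery [13]. Our choice of generators adapts the cube argument of Babai and Szemerédi [1]. Routing networks were used as templates in [9].

## 2. Notation and tools

Fix an STS $(X,\mathcal B)$ of order $v$. Write $a\circ b$ for the third point of the block through $a$ and $b$. Throughout, $\varepsilon>0$ is a sufficiently small absolute constant, $v$ is sufficiently large, and $L=\log_2v$. Constants in $O(\cdot)$ do not depend on $\varepsilon$, on $v$ or on the system.

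The elements of $V=\mathcal B\cup\binom X2$ are called *cells*. For $x\notin B$, the *star* with centre $x$ and block $B$ is
$$x*B=\{B\}\cup\{xb:b\in B\}.$$
A nesting is precisely a partition of $V$ into stars. A *packing* is a family of disjoint stars, and its *leave* is the set of uncovered cells. A set of cells is *decomposable* if it can be partitioned into stars.

For $S\subseteq V$, let $\deg_S(x)$ count the cells of $S$ containing $x$. Call $S$ *$t$-bounded* if all these degrees are at most $t$. Each cell lies in $v-3$ stars, two cells lie in at most one star, and any two cells of a star intersect. Also, for a cell $u$, a point outside $u$ occurs in at most two stars through $u$. Hence:

**(S)** At most $\sum_{x\in u}\deg_S(x)$ stars through $u$ contain another cell of $S$. At most $2|U|$ stars through $u$ involve a point of $U\setminus u$, for any $U\subseteq X$.

For an abelian group $G$, let $\operatorname{Sym}^2G=(G\otimes G)/\langle a\otimes b-b\otimes a\rangle$, with products written $ab$. For a subgroup $H$, the kernel of $\operatorname{Sym}^2G\to\operatorname{Sym}^2(G/H)$ is the subgroup $GH$ generated by the products $gh$. The symbol $\|\cdot\|$ denotes the $\ell_1$-norm in a free abelian group with a given basis, or in the monomial basis of its symmetric square.

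We identify sets of cells with their indicator vectors, and pairs with monomials in $\operatorname{Sym}^2\mathbb Z^X$. Put $\bar p=a-b$ for an ordered pair $p=(a,b)$, and $\bar B=\sum_{b\in B}b$ for a block $B$. Thus $x*B=B+x\bar B$.

Besides Chernoff's inequality and Hall's theorem, we use four results.

**(T1)** (Delcourt–Postle [6]; a special case of [7, Theorem 2.8].) There is $\alpha\in(0,1)$ such that the following holds for large $D$. Let $G_1\cup G_2$ be a 4-uniform hypergraph on $I\sqcup R$ with codegrees at most 1. Suppose that the edges of $G_1$ lie in $I$, and that each edge of $G_2$ has exactly one vertex in $I$. Suppose that each vertex of $I$ has $G_1$-degree in $[D-D^{2/3},D]$ and $G_2$-degree at least $D^{1-\alpha}$, and that each vertex of $R$ has degree at most $D$. Then some matching covers $I$.

**(T2)** (Pippenger–Spencer [14].) The blocks of any STS$(v)$ can be partitioned into $(1/2+o(1))v$ families of pairwise disjoint blocks.

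**(T3)** (Beneš [2].) For $t\ge1$ there is an acyclic digraph with $2^t$ sources, $2^t$ sinks, $O(t2^t)$ vertices, and in- and out-degrees at most 2, in which any $j$ sources can be joined to any $j$ sinks by $j$ vertex-disjoint paths.

**(T4)** (Cheeger's inequality [15].) Let $P$ be a symmetric Markov kernel on a finite set $C$ with $P(p,p)\ge1/2$. If $\sum_{p\in S,q\notin S}P(p,q)\ge\Phi|S|$ whenever $|S|\le|C|/2$, then $\bigl|P^t(p,q)-1/|C|\bigr|\le(1-\Phi^2/2)^t$ for all $p,q,t$.

## 3. A group attached to the system

### Classes and ladders

Define a graph $\Gamma$ on the ordered pairs of distinct points. For each *pivot* $y\notin\{a,b,a\circ b\}$, join $(a,b)$ to $(b\circ y,a\circ y)$. The same pivot reverses this move, and $\Gamma$ is $(v-3)$-regular.

Put $\xi=\varepsilon^2$ and $\gamma=\xi^3/(4L)$. Start with the one-part partition of $V(\Gamma)$. Whenever a part $C$ has a subset $S$ with $|S|\le|C|/2$ and $e(S,C\setminus S)<\gamma v|S|$, split $C$ into $S$ and $C\setminus S$. A vertex is on the smaller side at most $2L$ times. So at most $\xi^3v|V(\Gamma)|/2$ edges join different parts of the final partition.

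The *loss* of a vertex is its number of neighbours outside its part. A part with average loss at most $\xi^2v$ is called a *class*. A pair is *core* if it lies in a class and has loss at most $\xi v$. We write $[p]$ or $[a,b]$ for the class containing $p=(a,b)$.

By Markov's inequality, at most a fraction $\xi$ of each class is non-core, and at most a fraction $2\xi$ of all pairs are non-core. By averaging, each class has a vertex with at least $v-3-\xi^2v-\xi v$ core neighbours in that class. These neighbours give:

**(C1)** Each class contains at least $(1-2\xi)v$ core pairs with distinct first coordinates and distinct second coordinates.

A *ladder* from $p$ to $q$ is a walk $p=p_0,\dots,p_j=q$ in $\Gamma$ whose pairs and pivots involve $3j+2$ distinct points. A move from $(a,b)$ with pivot $y$ has *positive block* $\{a,y,a\circ y\}$ and *negative block* $\{b,y,b\circ y\}$. Let $\mathcal M^+$ and $\mathcal M^-$ be the families of positive and negative blocks of a ladder. Each family consists of disjoint blocks, they have no block in common, and telescoping gives
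$$\sum_{B\in\mathcal M^+}\bar B-\sum_{B\in\mathcal M^-}\bar B=\bar p-\bar q.\tag{1}$$

**Lemma 4.** *Let $p,q$ be disjoint pairs in one class. Let $U\subseteq X\setminus(p\cup q)$ have size at most $v/L^5$, and let $S\subseteq V$ be $v/L^5$-bounded. Then there is a ladder from $p$ to $q$ of length $O(L^4)$ with no point in $U$ and no block in $S$.*

*Proof.* On the class $C$, consider the random walk that takes each incident edge inside $C$ with probability $1/(2v)$, and otherwise pauses. Put $\tau=\lceil L^4\rceil$. By (T4) with $\Phi=\gamma/2$, all transition probabilities over at least $\tau$ steps lie between $1/(2|C|)$ and $3/(2|C|)$.

Call two walks, starting at $p$ and $q$, *good* if after deleting pauses they are ladders with no common point that avoid $U$ and $S$. Ladders of length zero are allowed.

Two independent random walks of total length $2\tau$ are good with probability $1-o(1)$. To see this, expose their steps one at a time. Each of the three points introduced by a move is an injective function of the pivot, and each block through a current point arises from at most two pivots. So each step causes a failure with probability $O(L^{-5}+\tau/v)$.

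Now condition a walk of length $3\tau$ from $p$ to end at $q$. For $i=0,1,2$, erase the interior of the time interval $[i\tau,(i+1)\tau]$. This leaves a walk from $p$ and, read backwards, a walk from $q$. Their joint law has density at most 3 with respect to independent walks. Hence with positive probability all three of these truncations are good.

Call a maximal period spent at one pair a *visit*. Every move and every visit is seen in at least two truncations, so any two of them are seen in a common truncation. Therefore the whole walk, with pauses deleted, is a ladder avoiding $U$ and $S$. ∎

### The group

Let $F$ be the free abelian group on the classes. A *relator* is an element
$$[a,b]+[b,c]-[a,c]$$
for which all three pairs are core. Let $A$ be the quotient of $F$ by the relators. The *cost* of $z\in F$ is the least number of signed relators with sum $z$, and is infinite if $z\ne0$ in $A$.

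Move the three pairs of a relator with a common pivot. For all but $3\xi v+9$ pivots, all three moves are defined and stay within their classes. This gives:

**(C2)** For each relator $C_1+C_2-C_3$ there are at least $v/2$ triples $(p_1,p_2,p_3)\in C_1\times C_2\times C_3$, each involving three points, with $\bar p_1+\bar p_2=\bar p_3$. Each point occurs in at most three of these triples.

Choose a point $o$ for which $X_1=\{x:(x,o)\text{ is core}\}$ has size at least $(1-3\xi)v$. For $x\in X_1$, let $w(x)$ be the image of $[x,o]$ in $A$. The *weight* $w(B)$ of a subset $B\subseteq X_1$ is the sum of its values.

**Lemma 5.** *For every $z\in F$ there are $a,a'\in X_1$ such that*
$$z-[a,o]+[a',o]\quad\text{has cost at most }3\|z\|.\tag{2}$$
*In particular $|A|\le v^2$. Moreover, there are $X_0\subseteq X_1$ and $\beta\in A$ with the following properties, where $Y=X\setminus X_0$ and $V_0$ consists of the pairs in $X_0$ and the blocks in $X_0$ of weight $\beta$.*

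- **(G1)** *$|Y|=O(\varepsilon v)$. Each point of $X_0$ lies in $O(\varepsilon v)$ cells outside $V_0$ and in $O(\varepsilon v)$ non-core pairs.*
- **(G2)** *If $(a,b)$ is core and $a,b\in X_0$, then $[a,b]=w(a)-w(b)$ in $A$.*
- **(G3)** *For each $g\in A$ there is a partial injection $a\mapsto a'$ of $X_0$, defined on $(1-O(\varepsilon))v$ points, with $w(a)-w(a')=g$.*

*Proof.* If $(a,b)$ is core and $a,b\in X_1$, then $[a,b]+[b,o]-[a,o]$ is a relator. This proves (G2), even on $X_1$.

By (C1), each class supplies a partial injection of $X_1$ that consists of core pairs of that class and is defined on $(1-O(\xi))v$ points. If $\|z\|\le3$, compose the injections for the terms of $z$, using inverses for negative terms. We obtain a partial injection $a\mapsto a'$ on $(1-O(\xi))v$ points for which $z-[a,o]+[a',o]$ has cost at most 3. Adding one term at a time now proves (2) for all $z$. Thus every element of $A$ has a representative of norm at most 2, and (G3) holds for any $X_0\subseteq X_1$ of size $(1-O(\varepsilon))v$.

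Choose a random point $y$ and two random distinct blocks through it. They are distributed as the pivot and the two blocks of a random move in $\Gamma$. With probability $1-O(\xi)$, all five points lie in $X_1$ and the move joins two core pairs of one class. In that case the two blocks have equal weight.

Let $\beta_y$ be a most frequent weight among the blocks through $y$. It follows that a random block through a random point $y$ has weight $\beta_y$ with probability $1-O(\xi)$. Considering the block through two random points $y,y'$, we get $\beta_y=\beta_{y'}$ with probability $1-O(\xi)$. Hence some $\beta$ is the weight of all but $O(\xi v^2)$ blocks.

Let $X_0$ consist of the points of $X_1$ that lie in at most $\varepsilon v$ of the remaining blocks and in at most $\varepsilon v$ non-core pairs. Since $\xi=\varepsilon^2$, (G1) follows. ∎

Blocks in $V_0$, and stars contained in $V_0$, are called *regular*. By (S) and (G1), each cell of $V_0$ lies in $(1-O(\varepsilon))v$ regular stars.

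## 4. Short derivations in $\operatorname{Sym}^2A$

**Lemma 6.** *There are classes $g_1,\dots,g_m$, with $1\le m\le2L$, spanning a subgroup $F_0\le F$, and elements $\rho_1,\dots,\rho_s\in F_0$ that vanish in $A$, with $s\le L^2$, such that the following hold.*

1. *Every element of $\operatorname{Sym}^2A$ has the form $\sum_{i\le m}a_ig_i$ with $a_i\in A$, and has a representative in $\operatorname{Sym}^2F_0$ of norm at most $2m^2$.*
2. *If $z\in\operatorname{Sym}^2F_0$ vanishes in $\operatorname{Sym}^2A$, then $z$ is a sum of at most $L^{O(1)}\|z\|$ terms $\pm g_i\rho_j$.*
3. *If $z\in\operatorname{Sym}^2F$ vanishes in $\operatorname{Sym}^2A$, then $z$ is a sum of at most $L^{O(1)}\|z\|$ terms $\pm C\rho$, where $C$ is a class and $\rho$ is a relator.*

*Proof.* Take a maximal set of classes $g_1,\dots,g_m$ such that no nontrivial $\{0,\pm1\}$-combination has cost at most $20L$. If $m>2L$, then two subset sums of the first $\lfloor2L\rfloor+1$ classes receive the same $(a,a')$ in (2). Their difference has cost at most $6(2L+1)\le 20L$, a contradiction. So $m\le2L$.

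By maximality, each class $C$ has a $\{0,\pm1\}$-combination $\pi(C)$ of the $g_i$ such that $C-\pi(C)$ has cost at most $20L$. If $m=0$, add an arbitrary class to the list. Take $\pi(g_i)=g_i$, and extend $\pi$ linearly to a retraction $F\to F_0$. By (2), every element of $A$ has a representative in $F_0$ of norm at most $2m$. This proves part 1.

Apply (2) to $4mg_i$ to obtain $a_i,a_i'$, and set
$$\rho_i=4mg_i-\pi([a_i,o]-[a_i',o])\qquad(1\le i\le m).$$
Then $\|\rho_i-4mg_i\|\le2m$, so $\|\sum c_i\rho_i\|\ge2m\sum|c_i|$ for all real $c_i$. Thus $\rho_1,\dots,\rho_m$ is a basis of $F_0\otimes\mathbb R$, in which each $g_i$ has coordinates of $\ell_1$-norm at most 1. The lattice they span has index at most $(6m)^m$ in $F_0$.

The kernel of $F_0\to A$ is generated by the images of relators under $\pi$. Adding at most $m\log_2(6m)$ such images therefore gives generators $\rho_1,\dots,\rho_s$ of this kernel. Every $\rho_j$ has norm and cost $O(L)$.

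For part 2, assume $z\ne0$ and write $z=\sum_{j\le s}u_j\rho_j$ with $u_j\in F_0$. For $i\ne j$ and $t\in\mathbb Z$, the operation
$$(u_i,u_j)\longmapsto(u_i+t\rho_j,\ u_j-t\rho_i)$$
does not change this sum. Write $u_j=\sum_{i\le m}c_{ji}\rho_i$ with real coefficients. First use the operations to arrange $0\le c_{ji}<1$ for all $i\le m<j$. Then arrange the same for all $i<j\le m$; an operation of this second kind changes only $c_{ij}$ and $c_{ji}$. Now
$$\sum_{i,j\le m}c_{ji}\rho_i\rho_j=z-\sum_{j>m}u_j\rho_j$$
has norm at most $\|z\|+L^{O(1)}$. Its coordinates in the basis $\{\rho_i\rho_j:i\le j\le m\}$ obey the same bound. These coordinates are the numbers $c_{ii}$ and $c_{ij}+c_{ji}$. Hence $|c_{ji}|\le\|z\|+L^{O(1)}$ for all $i,j$, and so $\sum\|u_j\|\le L^{O(1)}\|z\|$. Expanding the $u_j$ in the $g_i$ proves part 2.

For part 3, the identity
$$CC'-\pi(C)\pi(C')=C(C'-\pi(C'))+(C-\pi(C))\pi(C')$$
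moves $z$ into $\operatorname{Sym}^2F_0$ using $O(L^2)\|z\|$ terms of the required form. It multiplies the norm by at most $m^2$. Apply part 2, and expand each $\rho_j$ into $O(L)$ relators. ∎

## 5. Absorbing a small null set

Define linear maps $n:\mathbb Z^V\to\mathbb Z$ and $\partial:\mathbb Z^V\to\mathbb Z^X$ by
$$n(xy)=1,\qquad n(B)=-3,\qquad\partial(xy)=x+y,\qquad\partial B=-\bar B.$$
Then $n(x*B)=0$ and $\partial(x*B)=3x$. Call $z$ *divisible* if $n(z)=0$ and $\partial z\equiv0\pmod3$. Call it *balanced* if it is supported on pairs and $\partial z=0$.

Every divisible $z\in\mathbb Z^{V_0}$ differs from a balanced vector $e$ by an integer combination of regular stars. Indeed, first cancel its blocks. The result is a weighted graph whose degrees are multiples of 3 with sum zero. Differences $x*B-x'*B$ then transfer degree, three units at a time, until all degrees vanish. Define
$$\sigma(z)=\sum_{\{x,y\}}e(xy)\,w(x)w(y)\in\operatorname{Sym}^2A.$$
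This does not depend on $e$. For if a combination $\sum c_{x,B}(x*B)$ of regular stars is balanced, then $\sum_Bc_{x,B}=0$ for each $x$, so its contribution $\sum c_{x,B}w(x)\beta$ is zero.

Call $z\in\mathbb Z^{V_0}$ *null* if it is divisible and $\sigma(z)=0$. Regular stars are null. An *absorber* for a set $N$ of cells is a set $W\subseteq V\setminus N$ such that $W$ and $W\cup N$ are both decomposable. It may use cells outside $V_0$.

A family of sets of cells is *$K$-flexible with roots* $Z\subseteq X$ if the following holds. For every $v/K$-bounded $S\subseteq V$ and every $U\subseteq X$ of size at most $v/K$, some member has at most $K$ cells, is disjoint from $S$, and involves no point of $U\setminus Z$.

**Lemma 7.** *For each constant $c$ there is a constant $c'$ such that, if $N\subseteq V_0$ is null and $|N|\le L^c$, then the absorbers for $N$ form an $L^{c'}$-flexible family rooted at the points of $N$.*

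*Proof.* Fix $S$ and $U$ as in the definition, with $K=L^{c'}$ and $c'\ge6$. We maintain a list of $\{0,\pm1\}$-vectors with sum $N$ such that

> each cell occurs in the list at most once with each sign. $\quad(*)$

We start with the one-term list $N$ and finish with a list of signed stars. By $(*)$, the positive stars are then disjoint, and so are the negative stars. The union of the negative stars is thus an absorber for $N$.

A *new* point is always chosen outside $U$ and outside all points used so far, and so that the pairs introduced with it avoid $S$. When introduced, it is joined to only $O(1)$ earlier points. So these rules exclude $O(v/K)+L^{O(1)}\le v/L^5$ points. New blocks are also chosen outside $S$. Every cell we introduce contains a new point, and so differs from all earlier cells.

*Step 1: balance.* For each block $B\in N$, split off a star $x*B$ with $x\in X_0$ new. The remainder is a signed graph whose degrees are multiples of 3 with sum zero. While it has a point $x$ of positive degree and a point $x'$ of negative degree, split off $x*B$ and $-(x'*B)$, where $B$ is a regular block on three new points. After $O(|N|)$ operations the remainder is a balanced $\{0,\pm1\}$-vector $e$ on $X_0$, with $\sigma(e)=0$.

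*Step 2: cut into tiles.* A *tile* is an expression $\pm\bar p\bar q$, where $p$ and $q$ are disjoint ordered pairs, each lying in a class. Its *type* is $\pm[p][q]\in\operatorname{Sym}^2F$.

Decompose $e$ into edge-disjoint closed trails with alternating signs. Write one trail as $\sum_{i=1}^{2h}(-1)^ix_ix_{i+1}$, where $h\ge2$ and indices are taken modulo $2h$. Choose new points $t,y_1,\dots,y_{2h}\in X_0$ in this order, and write the trail as
$$\sum_{i=1}^{2h}(-1)^i(x_i-y_{i+1})(x_{i+1}-y_i)+\sum_{j=1}^h(y_{2j}-t)(y_{2j-1}-y_{2j+1}).$$
Each $y_i$ occurs in at most four of the displayed differences. By (G1), we can make all these differences core pairs. Every new cell occurs once with each sign, so replacing $e$ by these tiles preserves $(*)$. By (G2), the sum $z$ of all their types maps to $\sigma(e)=0$ in $\operatorname{Sym}^2A$.

*Step 3: make the types cancel.* By Lemma 6(3), $-z$ is a sum of $L^{O(1)}|N|$ terms $\pm C(C_1+C_2-C_3)$, where the bracket is a relator. For each term, choose $u\in C$ on new points by (C1). Then choose $(p_1,p_2,p_3)$ on new points by (C2). Append the tiles $\bar u\bar p_1$, $\bar u\bar p_2$ and $-\bar u\bar p_3$, each multiplied by the sign of the term. They sum to zero, and each of their six cells occurs once with each sign.

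The types now sum to zero in the free abelian group $\operatorname{Sym}^2F$. So the tiles can be grouped into couples $\bar p\bar q$ and $-\bar p'\bar q'$, with $[p]=[p']$ and $[q]=[q']$.

*Step 4: change one factor at a time.* For each couple choose $q^*\in[q]$ and then $p^*\in[p]$ on new points. Replace the couple by the four terms
$$\bar p(\bar q-\bar q^*),\qquad\bar q^*(\bar p-\bar p^*),\qquad\bar p^*(\bar q^*-\bar q'),\qquad\bar q'(\bar p^*-\bar p').$$
This preserves the sum and $(*)$. Every term other than a signed star now has the form $(x-x')(\bar p-\bar q)$, on six distinct points, with $[p]=[q]$.

*Step 5: insert ladders.* For each such term, Lemma 4 gives a ladder from $p$ to $q$ whose other points are new. By (1),
$$(x-x')(\bar p-\bar q)=\sum_{B\in\mathcal M^+}(x*B-x'*B)+\sum_{B\in\mathcal M^-}(x'*B-x*B).$$
On the right, each of the eight old pairs occurs once, with its previous sign. Every other cell occurs once with each sign. So $(*)$ is preserved.

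In total we used $L^{O(1)}|N|$ cells, which is at most $K$ when $c'$ is large enough. ∎

## 6. Absorbing every null subset of a sparse set

**Lemma 8.** *Let $K,t\ge1$ satisfy $6K^3t\le v$, and let $S\subseteq V$ be $t$-bounded. Suppose we are given at most $tv$ families, each $K$-flexible, with each point a root of at most $t$ of them. Then we can choose one member of each family so that the chosen sets are disjoint from each other and from $S$, and their union with $S$ is $6K^2t$-bounded.*

*Proof.* Choose greedily, avoiding $S$ and the earlier choices. At each step let $U$ be the set of points of degree at least $3K^2t$ in the union of the earlier choices. Then $|U|\le3Ktv/(3K^2t)=v/K$. A point of $U$ is used again only as a root. So every degree, including the contribution of $S$, stays at most $3K^2t+K+Kt+t\le6K^2t\le v/K$. Flexibility therefore applies at every step. ∎

**Lemma 9.** *Fix $\eta>0$ and let $1\le\Delta\le v^{1-\eta}$. Let $R\subseteq V_0$ and $S\subseteq V$ be $\Delta$-bounded. Then there is an $L^{O(1)}\Delta$-bounded set $W\subseteq V\setminus(R\cup S)$ such that $W\cup R'$ is decomposable for every null $R'\subseteq R$.*

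*Proof.* Let $Q$ be the quotient of $\mathbb Z^{V_0}$ by the null vectors. By (G3), every product of two nonzero elements of $A$ equals $\sigma((a-a')(b-b'))$ for four distinct points of $X_0$. So $\sigma$ identifies the image of the divisible vectors in $Q$ with $\operatorname{Sym}^2A$.

*Letters.* We use formal letters, each with a value in $Q$.

- For $x\in X_0$, the letter $\ell_x$ has the value of some fixed signed triangle $xy+xz-yz$ in $X_0$. This triangle has $n=1$ and $\partial=2x$.
- The letter $\kappa$ has the value of $3\ell_{x_0}$, for one fixed $x_0$. It has $n=3$ and $\partial\equiv0\pmod 3$.
- For $i\le j\le m$, the letter $g_ig_j$ has its natural value in $\operatorname{Sym}^2A$.

A *copy* of a signed letter is a subset of $V_0$ with the same value. We claim that the copies of each signed letter form an $L^{O(1)}$-flexible family, rooted at $x$ for $\pm\ell_x$ and with no roots otherwise.

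Choose new points in $X_0$ as in Lemma 7. For $\pm\ell_x$, start with $\pm(xy+xz-yz)$, where $y,z$ are new. For $\pm\kappa$, start with three such triangles at a common new point. For $\pm g_ig_j$, start with zero. The error in value lies in $\operatorname{Sym}^2A$. By Lemma 6(1) and (G3), it can be corrected by adding at most $m$ vectors $(a-a')(b-b')$ on new points. Finally, for each negative pair, add a regular star through it whose other two points are new. The result is a $\{0,1\}$-vector of size $O(L)$ with the required value. This proves the claim.

*Words.* A *word* is a formal integer combination of letters. Compare $n$ and $\partial$ modulo 3, and apply Lemma 6(1). Each $u\in V_0$ then has a word $\omega(u)$ with the same value, of the form
$$\omega(xy)=-\ell_x-\ell_y+\kappa+z_{xy},\qquad\omega(B)=\sum_{b\in B}\ell_b-2\kappa+z_B.$$
There are also words $r_x=3\ell_x-\kappa+z_x$ with value zero. Here all the $z$'s lie in $\operatorname{Sym}^2F_0$ and have norm at most $2m^2$.

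Let $R'\subseteq R$ be null. In $\sum_{u\in R'}\omega(u)$, the coefficient of each $\ell_x$ is a multiple of 3 of absolute value at most $\Delta$. Cancel these coefficients using the words $r_x$. The coefficient of $\kappa$ then vanishes too, because $n(R')=0$. What remains lies in $\operatorname{Sym}^2F_0$, has value zero, and has norm $O(L^2v\Delta)$. Lemma 6(2) applies to it.

Let $\mathcal T$ be a list that repeats each word $\pm r_x$ exactly $\lceil\Delta\rceil$ times, and each word $\pm g_i\rho_j$ exactly $\lceil L^cv\Delta\rceil$ times, for a sufficiently large constant $c$. All its words have value zero, and
$$\sum_{u\in R'}\omega(u)\text{ is the sum of a sublist of }\mathcal T,\text{ for every null }R'\subseteq R.\tag{3}$$

*The template.* For each word $-\omega(u)$ with $u\in R$, and each entry of $\mathcal T$, create one *token* for each occurrence of a signed letter. For each letter, add tokens so that its two signs occur equally often, the common number being the least possible power $2^t\ge2$. Make its positive tokens the sources, and its negative tokens the sinks, of a network from (T3). Give each inner vertex of this network one further positive token and one further negative token of the letter.

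Define four kinds of *bundles*:

1. a cell $u\in R$ together with the tokens of $-\omega(u)$;
2. the tokens of one entry of $\mathcal T$;
3. the two tokens at an inner vertex;
4. the positive token at the tail of an arc together with the negative token at its head.

Each bundle has value zero. Each token lies in at most three bundles.

For every null $R'\subseteq R$, the set consisting of $R'$ and all tokens can be partitioned into bundles. First take the bundles of kind 1 for $u\in R'$, and those of kind 2 given by (3). For each letter, these use equally many sources and sinks. Join the remaining sources to the remaining sinks by disjoint paths. Use the bundles of kind 4 along these paths, and those of kind 3 at the other inner vertices.

*Embedding.* There are $L^{O(1)}v\Delta$ tokens, and $O(L\Delta)$ of them belong to any one letter $\ell_x$. By Lemma 8, we can replace the tokens by disjoint copies that avoid $R\cup S$ and have $L^{O(1)}\Delta$-bounded union. Each bundle becomes a null set of size $L^{O(1)}$, and each point occurs in at most $L^{O(1)}\Delta$ bundles.

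By Lemmas 7 and 8, the bundles have pairwise disjoint absorbers that avoid $R$, $S$ and the copies, and have $L^{O(1)}\Delta$-bounded union. Let $W$ be the union of all copies and all absorbers.

Given a null $R'$, partition $R'$ and the copies into bundles as above. Decompose each chosen bundle together with its absorber, and decompose every other absorber by itself. ∎

## 7. Making the invariant vanish

From now on, $v\equiv1\pmod6$ and the system is not exceptional. We have $n(V)=0$, and every coordinate of $\partial V$ equals $(v-1)/2\equiv0\pmod3$. Hence the leave of every packing is divisible.

**Lemma 10.** *There are a packing $M_0$ and a set $P\subseteq V_0$ of cells not covered by it, both of size $L^{O(1)}$, with the following property. Suppose a packing $M\supseteq M_0$ has leave $J$ with $P\subseteq J\subseteq V_0$. Then $M_0$ can be replaced by a packing inside $P\cup\bigcup M_0$ so that the new leave is a null subset of $V_0$.*

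*Proof.* **Step 1: a subgroup of available corrections.** A *gadget* $\zeta$ consists of a block $B$ together with, for each $c\in B\cap Y$, a block $B_c\ne B$ with $B_c\cap Y=\{c\}$. The blocks $B_c$ must be pairwise disjoint. The vector $\bar\zeta=\bar B-\sum_c\bar B_c$ is supported on $X_0$. Its coefficients sum to $3j$, where $j=1-|B\cap Y|$. Extending $w$ linearly, define the *defect* $\delta(\zeta)=w(\bar\zeta)-j\beta\in A$.

Construct families $\mathcal G_1,\mathcal G_2,\dots$ of gadgets in turn, never using a block twice. Keep adding gadgets to $\mathcal G_i$ as long as some gadget on unused blocks enlarges the subgroup $H_i$ generated by the defects in $\mathcal G_i$. Then $|\mathcal G_i|\le2L$. Every gadget avoiding the blocks of $\mathcal G_1,\dots,\mathcal G_i$ has defect in $H_i$, so $H_{i+1}\le H_i$.

This chain decreases strictly at most $2L$ times. With $t=\lceil8L^2\rceil$, there is therefore $i=O(L^3)$ such that
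$$H_i=H_{i+1}=\dots=H_{i+t}=:H.$$
Let $\mathcal E$ be the set of blocks used in $\mathcal G_1,\dots,\mathcal G_i$. It has size $O(L^4)$.

Put $A'=A/H$, and let $f=w\bmod H$ on $X_0$. We also write $\beta$ for its image in $A'$. For $c\in Y$, at least $v/3$ blocks outside $\mathcal E$ meet $Y$ exactly in $c$. Any two of them form a gadget with defect in $H$. So we can define $f(c)\in A'$ such that all of them have $f$-sum $\beta$. Every block outside $\mathcal E$ extends to a gadget avoiding $\mathcal E$, and hence
$$f(B)=\beta\qquad\text{for all }B\notin\mathcal E.\tag{4}$$

**Step 2: the structure of $A'$.** Call a point *ordinary* if it lies in no block of $\mathcal E$. Let $\chi$ be a character of $A'$ of order $q>1$. Put $z_x=\chi(f(x))$ and $\Sigma=\sum_{x\in X}z_x$. For an ordinary point $x$, sum the equation $z_{x\circ y}=\chi(\beta)\overline{z_xz_y}$ over $y\ne x$. This gives
$$\Sigma-z_x=\chi(\beta)\,\overline{z_x}\,\bigl(\overline\Sigma-\overline{z_x}\bigr).\tag{5}$$
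Thus $z_x$ is a root of $z^3-\Sigma z^2+\chi(\beta)\overline\Sigma z-\chi(\beta)$.

Some value is therefore taken on at least $v/4$ points. By (G3), every $q$th root of unity is taken on at least $v/5$ points, and so on an ordinary point. Hence $q\le3$. If $q=3$, then $\Sigma$ is the sum of the three roots of the cubic, which is zero. The three values would then be equally frequent, contradicting $3\nmid v$.

So $A'$ is an elementary abelian 2-group, possibly trivial. Replace $f$ by $f+\beta$. Now $f(B)=0$ for all $B\notin\mathcal E$, and also for all regular $B$.

For each nontrivial $\chi$, apply (5) to the new $f$, with 1 in place of $\chi(\beta)$, at an ordinary point with $z_x=-1$. We get $\Sigma=-1$. Add a point $\infty$ with $f(\infty)=0$. All nontrivial character sums now vanish, so
$$\text{all fibres of }f:X\cup\{\infty\}\to A'\text{ have equal size.}\tag{6}$$

We also have
$$\sum_{B\in\mathcal E:\ x\in B}f(B)=0\qquad\text{for every }x\in X.\tag{7}$$
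Indeed, this sum equals $\frac{v-3}2f(x)+\sum_{y\in X}f(y)$, and it vanishes at ordinary points. If $A'\ne0$, two ordinary points have different values of $f$. So $(v-3)/2$ is even, the expression does not depend on $x$, and (7) follows.

**Step 3: nesting the blocks of $\mathcal E$.** Put
$$T=\sum_{\{x,y\}\subseteq X}f(x)f(y)\in\operatorname{Sym}^2A',\qquad A''=A'/\langle f(B):B\in\mathcal E\rangle.$$
We claim that $T$ vanishes in $\operatorname{Sym}^2A''$. We may assume $A''\ne0$. Choose a basis $(e_a)$ of $A''$, and let $Z_a$ be the set of points whose image has $a$th coordinate 1. By (6), $|Z_a|=h:=(v+1)/2$, and $|Z_a\cap Z_b|=h/2$ for $a\ne b$.

Every block meets $Z_a$ evenly, so $X\setminus Z_a$ is a subsystem of order $(v-1)/2$. This order must be odd, so $v\equiv7$ or $19\pmod{24}$. Since the system is not exceptional, $v\equiv7\pmod{24}$, and so $4\mid h$. The coefficients of $e_a^2$ and $e_ae_b$ in $T$ are $\binom h2$ and $h^2-h/2$. Both are even, which proves the claim.

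Hence $T=\sum_{B\in\mathcal E}a^0_Bf(B)$ for some $a_B^0\in A'$. Choose a uniformly random map $\theta:X\to A'$, and set $a_B=a_B^0+\sum_{b\in B}\theta(b)$. By (7), we still have $T=\sum a_Bf(B)$. The $a_B$ are uniform and pairwise independent.

Given the $a_B$, choose each $\phi(B)$ independently and uniformly from $f^{-1}(a_B)$. By (6), these points are uniform on $X\cup\{\infty\}$ and pairwise independent. With probability $1-O(|\mathcal E|^2/v)>0$, they are distinct ordinary points of $X$. Fix such a choice. The stars $\phi(B)*B$, for $B\in\mathcal E$, are then disjoint, and
$$T=\sum_{B\in\mathcal E}f(\phi(B))f(B).\tag{8}$$

**Step 4: switches.** Let $\zeta$ be a gadget, and let $x,x'\in X_0$ be distinct points outside it. They define a *switch* with two states, each of which is a packing:
$$\text{off: }\{x*B\}\cup\{x'*B_c\}_c,\qquad\qquad\text{on: }\{x'*B\}\cup\{x*B_c\}_c.$$
Turning the switch on adds $(x-x')\bar\zeta$ to the leave. This vector is divisible and is supported on pairs in $X_0$. Subtracting $j(x*B'-x'*B')$, for a regular block $B'$ avoiding $x$ and $x'$, makes it balanced. Hence
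$$\sigma\bigl((x-x')\bar\zeta\bigr)=(w(x)-w(x'))\,\delta(\zeta).\tag{9}$$

Any finite abelian group $G$ has a list of at most $2\log_2|G|$ elements whose subset sums cover $G$: use binary expansions in each cyclic factor. By Lemma 6(1), $\log_2|\operatorname{Sym}^2A|\le4L^2$. So there are $b_1,\dots,b_t\in AH$ whose subset sums cover the subgroup $AH$ of $\operatorname{Sym}^2A$.

For each $r\le t$, write $b_r=\sum_{\zeta\in\mathcal G_{i+r}}a_\zeta\delta(\zeta)$ with $a_\zeta\in A$. For each nonzero $a_\zeta$, use (G3) to build a switch on $\zeta$ with $w(x)-w(x')=a_\zeta$. Choose all these centres distinct, outside all the gadgets in $\mathcal G_1,\dots,\mathcal G_{i+t}$, and different from the points $\phi(B)$. Different switches then involve disjoint sets of cells, which also avoid the stars of Step 3.

Let $M_0$ consist of the stars of Step 3 and all the off states. Let $P$ be the set of cells used by an on state but not by the corresponding off state. By (9), turning on suitable switches changes $\sigma(J)$ by any prescribed element of $AH$, and the leave stays inside $V_0$.

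**Step 5: $\sigma(J)\in AH$.** Define a linear map $\sigma':\mathbb Z^V\to\operatorname{Sym}^2A'$ by $\sigma'(xy)=f(x)f(y)$ and $\sigma'(B)=0$. Then $\sigma'(x*B)=f(x)f(B)$, which vanishes for $B\notin\mathcal E$. So (8) gives $\sigma'(J)=0$.

The map $\sigma'$ also vanishes on regular stars. Its value on a balanced vector does not change when a constant is added to $f$. Hence $\sigma'(J)$ is the image of $\sigma(J)$ in $\operatorname{Sym}^2(A/H)$. Therefore $\sigma(J)\in AH$, and the switches can make the leave null. ∎

## 8. Covering the cells outside $V_0$

**Lemma 11.** *Let $M_1$ be a packing and let $P_1\subseteq V_0$ be a set of uncovered cells. Suppose $P_1\cup\bigcup M_1$ is $\varepsilon v$-bounded. Then $M_1$ extends to a packing whose leave $J$ satisfies $P_1\subseteq J\subseteq V_0$, and in which each point of $X_0$ lies in $O(\sqrt\varepsilon v)$ covered cells.*

*Proof.* Call a cell *free* if it is currently uncovered and not in $P_1$.

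*Stage 1.* Let $S$ be the set of cells outside $V_0$ that do not have exactly one point in $Y$. By (G1), $S$ is $O(\varepsilon v)$-bounded; at a point of $Y$ its degree is at most $2|Y|$. Call a point *heavy* if it lies in at least $\sqrt\varepsilon v$ cells covered during this stage.

Process the cells $u\in S$ in turn. If $u$ is uncovered, cover it by a star of free cells with no heavy point outside $u$. We add $O(\varepsilon v^2)$ stars, so there are always $O(\sqrt\varepsilon v)$ heavy points. A point $x$ gains at most $\sqrt\varepsilon v+3+3\deg_S(x)=O(\sqrt\varepsilon v)$ covered cells. By (S), only $O(\sqrt\varepsilon v)$ of the $v-3$ stars through $u$ are excluded, so a choice always exists.

*Stage 2.* For each $c\in Y$ in turn, we cover all remaining cells containing $c$. The stars used will involve no other point of $Y$, and will cover $O(1)$ cells at each point of $X_0$. Consequently, each point of $X_0$, and each unprocessed point of $Y$, always lies in $O(\sqrt\varepsilon v)$ non-free cells.

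Let $N_c\subseteq X_0$ be the set of points $x$ with $cx$ uncovered, and let $\mathcal B_c$ be the set of uncovered blocks through $c$. Then $|N_c|=(1-O(\sqrt\varepsilon))v$ and $|\mathcal B_c|=(1/2-O(\sqrt\varepsilon))v$. Since the leave is divisible, $|N_c|-|\mathcal B_c|=3j$ for an integer $j=(1/6+O(\sqrt\varepsilon))v$.

All but $O(\sqrt\varepsilon v^2)$ blocks are free and contained in $N_c$. By (T2), some $(1/3-O(\sqrt\varepsilon))v\ge j$ of them are pairwise disjoint. Add the stars $c*B$ for $j$ such blocks. Let $N'_c$ be the remaining part of $N_c$, so that $|N'_c|=|\mathcal B_c|$.

Join $x\in N_c'$ to $B\in\mathcal B_c$ if $x\notin B$ and all cells of $x*B$ are free. Every vertex of this bipartite graph has $O(\sqrt\varepsilon v)$ non-neighbours on the other side. By Hall's theorem it has a perfect matching. Two matching edges $(x,B)$ and $(x',B')$ give overlapping stars exactly when $x\in B'$ and $x'\in B$. Call this a *conflict*, and take a perfect matching with the fewest conflicts.

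Suppose $(x,B)$ is in a conflict. For all but $O(\sqrt\varepsilon v)$ matching edges $(x',B')$, both $(x,B')$ and $(x',B)$ are edges of the graph. Since the blocks of $\mathcal B_c$ meet only in $c$, the edge $(x,B')$ conflicts with a current matching edge for at most one choice of $B'$. Similarly, $(x',B)$ does so for at most four choices of $x'$. The two new edges do not conflict with each other, because $x\notin B$. So some exchange reduces the number of conflicts, a contradiction.

The matching therefore gives disjoint stars covering all remaining cells at $c$. Each point of $X_0$ occurs in at most three of the stars added for $c$, as required. ∎

## 9. Proof of Theorem 1

**Lemma 12.** *Let $I\subseteq V_0$ satisfy $|n(I)|\le v^{3/2}$. Suppose each point of $X_0$ lies in $O(\sqrt\varepsilon v)$ cells outside $I$. Then there is a family of stars contained in $I$ in which every cell of $I$ has degree between $v/2-v^{0.6}$ and $v/2+v^{0.6}$.*

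*Proof.* Given real weights on stars, the *load* of a cell is the total weight of the stars containing it. Extend $n$ linearly to $\mathbb R^V$. Every load vector has $n=0$.

Let $h\in\mathbb R^V$ be supported on $I$, with $n(h)=0$ and $\|h\|_\infty\le1$. Put
$$a(x)=\frac1v\sum_{y\ne x}h(xy),\qquad b(x)=\frac2v\sum_{B\ni x}h(B).$$
Since $n(h)=0$, these functions have the same mean $\mu$ on $X$. Give each star the weight
$$\psi(x*B)=\frac1v\Bigl(h(B)+\sum_{y\in B}\bigl(h(xy)-a(y)\bigr)+2\mu-a(x)-b(x)\Bigr).$$
Then $|\psi|\le11/v$. Summing over $x$ shows that the load of $B$ is $h(B)+O(1/v)$. The stars with centre $x$ contribute
$$\tfrac12\bigl(h(xy)+a(x)-a(y)+b(y)-b(x)\bigr)+O(1/v)$$
to the load of $xy$. Adding the contribution of the stars with centre $y$ gives $h(xy)+O(1/v)$.

Now discard the stars not contained in $I$. By (S), each load on $I$ changes by $O(\sqrt\varepsilon)$. So the difference between $h$ and the resulting load vector is supported on $I$, has $n=0$, and has supremum norm at most $1/2$. Iterating and summing a geometric series, we obtain weights of absolute value at most $22/v$, on stars inside $I$, whose load vector is exactly $h$.

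Let $h_0$ equal 1 on the blocks of $I$. On the pairs of $I$, give it the constant value $1+O(v^{-1/2})$ for which $n(h_0)=0$. The uniform weight $1/v$ on the stars inside $I$ has load $h_0+O(\sqrt\varepsilon)$. Correcting it by the preceding argument gives weights $(1+O(\sqrt\varepsilon))/v$ with load exactly $h_0$.

Keep each star independently with probability $v/2$ times its weight. Each expected degree is $v/2+O(\sqrt v)$. Chernoff's inequality and a union bound finish the proof. ∎

*Proof of sufficiency in Theorem 1.* Take $M_0$ and $P$ from Lemma 10, and put $S=P\cup\bigcup M_0$. Let $\alpha$ be as in (T1), and put $p=v^{-\alpha/4}$.

Choose $R\subseteq V_0\setminus S$ by including each pair with probability $p$ and each block with probability $p'$, independently. Here $p'=(1+O(\varepsilon))p$ is chosen so that $\mathbb E\,n(R)=0$. The stars through a given cell are otherwise disjoint. So by Chernoff's inequality we can fix $R$ such that:

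- $R$ is $2pv$-bounded and $|n(R)|\le v^{3/2}$;
- every cell of $V_0$ lies in at least $p^3v/2$ stars whose other three cells are in $R$.

Apply Lemma 9 to $R$ and $S$, with $\Delta=2pv$, to obtain an $o(v)$-bounded set $W$. It is decomposable, because the empty set is null. Let $M_1$ consist of $M_0$ and a decomposition of $W$.

Extend $M_1$ by Lemma 11, with $P_1=P\cup R$. Then modify $M_0$ by Lemma 10. We obtain a packing that contains the decomposition of $W$ and has a null leave $J$ with $R\subseteq J\subseteq V_0$.

The set $I=J\setminus R$ satisfies the hypotheses of Lemma 12. Let $G_1$ be the resulting family of stars. Let $G_2$ consist of the stars with one cell in $I$ and three in $R$. Put $D=\lceil v/2+v^{0.6}\rceil$. Each cell of $I$ has $G_1$-degree in $[D-D^{2/3},D]$ and $G_2$-degree at least $v^{1-3\alpha/4}/2\ge D^{1-\alpha}$. By (S), each cell of $R$ has degree at most $6pv\le D$.

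By (T1), some packing of regular stars inside $J$ covers $I$. The remaining set $R'\subseteq R$ is null, since $J$ and all regular stars are null. Replace the decomposition of $W$ by a decomposition of $W\cup R'$. We have now partitioned $V$ into stars, which is a nesting. ∎

## 10. What remains open

We have not computed $v_0$, and we do not know whether Theorem 1 holds for all orders. The proof does not respect automorphisms, so it does not settle the strong Novák conjecture. The ladders use block size three, so the corresponding classification for $(v,2\lambda+1,\lambda)$-BIBDs with $\lambda\ge2$ is not covered.
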